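\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\m{\mathsf{m}}
\def\M{\mathsf{M}}
\def\LL{\mathcal{L}}
\def\Q{\mathcal{Q}}
\def\HH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\def\p{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand\dif{\mathop{}\!\mathrm{d}}

\begin{document}

\title{Generalized solitary waves far from the critical speed\\ in a Whitham equation with small surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

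\begin{abstract}
We prove that, for every sufficiently small Bond number, the gravity-capillary Whitham equation has generalized solitary waves at all but finitely many wave speeds, and in particular at every speed $c\geq 2$. For every Bond number in $(0,1/3]$ we obtain such waves, of large amplitude, at all sufficiently large speeds. Earlier constructions were confined to speeds near the critical value $c=1$. Our waves bifurcate from a finite-amplitude periodic wave at which the spatial Hamiltonian has an extremum. We find this periodic wave variationally, determine the signs of its Bloch eigenvalues, and reduce the nonlocal equation near it to a scalar lattice equation, which has a homoclinic solution.
\end{abstract}

\section{Introduction}

This paper concerns traveling waves of the gravity-capillary Whitham equation. In nondimensional variables it reads $v_t+(\mathcal M_\tau v+v^2)_x=0$, where $\mathcal M_\tau$ is the Fourier multiplier with symbol
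\[
m_\tau(\xi)=\Big((1+\tau\xi^2)\frac{\tanh\xi}{\xi}\Big)^{1/2}
\]
and $\tau>0$ is the Bond number. Profiles of waves $v=\p(x-ct)$ are sought as solutions of
\begin{equation}\label{steady}
\mathcal M_\tau\p-c\p+\p^2=0.
\end{equation}
By a \emph{generalized solitary wave} we mean a smooth, even, non-periodic solution $\p$ for which there are a nonconstant periodic solution $p$, the \emph{ripple}, and a phase shift $s\in\R$ such that
\[
\p(x)-p(x\mp s)\to0\quad\text{exponentially as }x\to\pm\infty .
\]

For the water wave problem with weak surface tension, $0<\tau<1/3$, small waves of this kind were constructed by Beale \cite{Beale}, Sun \cite{Sun}, Iooss \& Kirchg\"assner \cite{IK} and Lombardi \cite{Lombardi}. For \eqref{steady}, Johnson \& Wright \cite{JW} found them with ripples that are small beyond all algebraic orders. Johnson, Truong \& Wheeler \cite[Theorem 1.1]{JTW} then obtained families with larger ripples from a nonlocal center manifold reduction. Both results perturb from the flat state, and both require $c$ to lie in a small, $\tau$-dependent neighborhood of the critical speed $1$. Away from this speed there are global branches of periodic waves \cite{EJMR}, and solitary waves for speeds below $\min m_\tau$ \cite{Arnesen}, but we know of no existence result for generalized solitary waves. Our goal is to remove the restriction on the speed.

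We do so by bifurcating from a periodic wave of finite amplitude. The mechanism is known for Hamiltonian ODEs: an extremum of the Hamiltonian along a family of periodic orbits produces orbits homoclinic to members of the family. See Bridges \& Donaldson \cite{BD1}, who used related ideas to predict dark solitary water waves \cite{BD2}. To apply it to \eqref{steady}, one must show that such an extremum exists and that the periodic wave there has no further Floquet multipliers on the unit circle. This wave is neither small nor explicit. One also needs a reduction which applies to a nonlocal equation and allows the extremum to be degenerate.

We now outline the paper and state the main results. Section \ref{sec-op} sets up the periodic problem. In Section \ref{sec-lin} we formulate the spectral condition that we need, and call a periodic wave satisfying it a \emph{fold}. We then show, for small $\tau$, how the condition follows from the Morse index of the action with respect to the profile \emph{and the period}. Section \ref{sec-red} proves that generalized solitary waves bifurcate from every fold. Folds are constructed in Sections \ref{sec-large} and \ref{sec-all}, which gives our first main result.

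\begin{thm}[Existence at All but Finitely Many Speeds]\label{thm-all}
There is $\tau_0>0$ with the following property. For each $\tau\in(0,\tau_0]$ there is a finite set $\mathcal X_\tau\subset(0,2)$ such that \eqref{steady} has a one-parameter family of generalized solitary waves for every $c\in\R\setminus\mathcal X_\tau$. The family is parametrized by the period of the ripple.
\end{thm}

The set $\mathcal X_\tau$ cannot be empty, because \eqref{steady} has no nonzero bounded solution when $c=1$. At large speeds, which are treated in Section \ref{sec-large}, the whole range of weak surface tension is covered.

\begin{thm}[Existence at Large Speeds]\label{thm-large}
There is $c_0>0$ such that \eqref{steady} has a one-parameter family of generalized solitary waves whenever $0<\tau\leq1/3$ and $|c|\geq c_0$. Their ripples satisfy $\max p-\min p\geq|c|/2$.
\end{thm}

\begin{rem}
The waves in these theorems are long, localized modulations of a ripple of finite size. They are not tall cores with tiny ripples, as in \cite{JW}. Note also that averaging \eqref{steady} bounds the mean square of any periodic wave by $(c-1)^2$. Thus ripples near the critical speed have size $\OO(|c-1|)$, although the statement of \cite[Theorem 1.1]{JTW} allows larger ones. That theorem is not used below.
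\end{rem}

\begin{rem}
We expect generalized solitary waves to exist for all $\tau\in(0,1/3)$ and all $c\neq1$. Our results fall short of this in two ways. We do not prove that $\mathcal X_\tau=\{1\}$. Also, $\tau_0$ comes from a compactness argument, and for $\tau>\tau_0$ a bounded range of speeds is left open.
\end{rem}

\subsubsection*{Notation}
\begin{itemize}
\item[--] A $2\pi$-periodic function $\phi=\sum\phi_ne^{inX}$ is identified with its Fourier coefficients. Its mean is $\langle\phi\rangle=\phi_0$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of $\ell^2(\Z)$.
\item[--] $B[\phi]$ is the quadratic form of a symmetric operator or bilinear form $B$, and $\ind B$ is its Morse index. A \emph{null vector} of $B$ is an element of its kernel.
\item[--] $C^k_b$ is the space of $C^k$ functions on $\R$ with bounded derivatives up to order $k$.
\item[--] $C$ and $\gamma$ are positive constants which may change from line to line.
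\end{itemize}

\section{The operator equation}\label{sec-op}

Equation \eqref{steady} is invariant under $(\p,c)\mapsto(\p+1-c,2-c)$. If $c=1$ and $\p$ is bounded, testing with $\chi_R=e^{-x^2/R^2}$ gives $\int\p^2\chi_R=\int\p\,(1-\mathcal M_\tau)\chi_R=\OO(R^{-1})$, so that $\p=0$. From now on we therefore take $c<1$.

Given $\ell>0$, set $u(X)=-\p(\tau\ell X)$. Then \eqref{steady} becomes
\begin{equation}\label{eq}
(\M-c)u=u^2,\qquad \M=\m(D),\qquad \m(\xi)=m_\tau\Big(\frac{\xi}{\tau\ell}\Big).
\end{equation}
Logarithmic differentiation gives $|\xi\m'|\leq\m$ on $\R$. Since $\ell\,\m(\xi)^2=(\xi+\tau\ell^2/\xi)\tanh(\xi/\tau\ell)$, for each fixed $\bar\ell$ we have
\begin{equation}\label{asym}
\sqrt\ell\,\m(\xi)=\sqrt\xi\,\big(1+\OO(\tau|\xi|^{-2})\big)\quad\text{as }\tau\to0,
\end{equation}
uniformly for $0<\ell\leq\bar\ell$ and complex $\xi$ with $\RE\xi\geq\frac1{16}\max(1,|\xi|)$. By Cauchy's estimates, \eqref{asym} may be differentiated. Accordingly, for $\tau=0$ we define $\m(\xi)=|\xi/\ell|^{1/2}$ if $\xi\neq0$, and $\m(0)=1$.

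A \emph{periodic wave} will mean a nonzero, even, $2\pi$-periodic solution $u\in H^{1/4}$ of \eqref{eq}, for parameters such that $\m(n)\geq c$ for all $n\in\Z$. Periodic waves are critical points in $u$ of the action
\[
J(u,\ell)=\ell\Big(\frac12\sum_n(\m(n)-c)|u_n|^2-\frac13\langle u^3\rangle\Big).
\]
Testing \eqref{eq} with $1$ and with $u$ gives
\begin{equation}\label{ident}
(1-c)u_0=\|u\|^2\leq(1-c)^2,\qquad J=\frac\ell6\langle u^3\rangle=\frac\ell6\sum_n(\m(n)-c)u_n^2>0 .
\end{equation}
Hence bounds on $J$, $|c|$ and $\ell^{\pm1}$ bound $u$ in $H^{1/4}\subset L^4$. A bootstrap then bounds $u$ in every $H^s$, uniformly for $\tau\in[0,1/3]$.

The \emph{Hamiltonian} of a periodic wave is
\[
H=\partial_\ell J=\frac J\ell-\frac12\sum_n n\,\m'(n)u_n^2 .
\]
The constant solutions $0$ and $1-c$ have $H\geq0$. Along a branch of periodic waves parametrized by $\ell$, \eqref{ident} yields
\begin{equation}\label{gronwall}
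\Big|\frac{\dif J}{\dif\ell}\Big|=|H|\leq\frac{4J}\ell+1 .
\end{equation}
So, on a compact interval of $\ell$, the quantity $J+1$ varies by at most a factor depending only on the interval.

When $\m(n)>c$ for all $n$, we set
\[
I(\ell)=\frac\ell6\,\inf_{\langle v^3\rangle>0}\frac{\big(\sum_n(\m(n)-c)|v_n|^2\big)^3}{\langle v^3\rangle^2}.
\]
This is the infimum of $J(\cdot,\ell)$ over the Nehari set $\{v\neq0:D_uJ(v,\ell)v=0\}$. It is attained because $H^{1/4}$ embeds compactly in $L^3$. Replacing $v_n$ by $|v_n|$ shows that it is attained at an even function. This minimizer is a periodic wave, which we call a \emph{ground state}. The level $I$ is positive and continuous in $(\tau,\ell,c)$, including at $\tau=0$. Taking $v=1$ gives $I(\ell)\leq\ell(1-c)^3/6$.

\section{The linear operators $\LL_\theta$}\label{sec-lin}

Let $u$ be a nonconstant periodic wave, and put $w_n=nu_n$. The Bloch operators of the linearization at $u$ are the real symmetric matrices
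\[
(\LL_\theta\phi)_n=(\m(n+\theta)-c)\phi_n-2\sum_ju_{n-j}\phi_j .
\]
Their eigenvalues $\lambda_1(\theta)\leq\lambda_2(\theta)\leq\cdots$ are even and $1$-periodic in $\theta$. We have
\begin{equation}\label{Lid}
\LL_0w=0,\qquad\LL_0u=-u^2,\qquad\LL_01=1-c-2u ,
\end{equation}
and in particular $\LL_0[u]<0$. The Hessian of $J/\ell$ in both variables, with the factor $1/\ell$ frozen, in the direction $(\phi,-\ell\sigma)$ is
\[
\Q[\phi,\sigma]=\LL_0[\phi]+2\sigma\sum_n\m'(n)w_n\phi_n+\frac{\sigma^2}2\sum_n\m''(n)w_n^2 .
\]
We regard $\Q$ as a form on real sequences $\phi$, the odd sequences representing odd functions up to a factor $i$. From $\LL_0w=0$ we find
\begin{equation}\label{Qtheta}
\LL_\theta\Big[\phi+\frac\sigma\theta w\Big]=\LL_\theta[\phi]+2\sigma\sum_n\frac{\m(n+\theta)-\m(n)}\theta w_n\phi_n-\sigma^2\sum_{n\geq1}\frac{\Delta_\theta(n)}{\theta^2}w_n^2,
\end{equation}
where $\Delta_\theta(n)=2\m(n)-\m(n+\theta)-\m(n-\theta)$. For $\tau>0$ this tends to $\Q[\phi,\sigma]$ as $\theta\to0$.

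If $\ind\Q=1$, then $\Q$ is nonnegative on the $\Q$-orthogonal complement of $(u,0)$. It follows that
\begin{equation}\label{null}
\ind\Q=1\ \text{ and }\ \LL_0\phi=0\quad\Longrightarrow\quad(\phi,0)\text{ is a null vector of }\Q .
\end{equation}

We call $u$ \emph{regular} if $\lambda_3(0)>0$. Then $\LL_0$ is invertible on even functions, so $u$ lies on a unique analytic branch $u(\ell)$. The function $z=-\ell\partial_\ell u$ satisfies
\begin{equation}\label{z}
\LL_0z=-\m'w,\qquad\ell H'=\sum_n\Big(\m'(n)w_nz_n+\frac12\m''(n)w_n^2\Big),
\end{equation}
where $H'$ is the derivative of $H$ along the branch. Consequently
\begin{equation}\label{Hprime}
\Q[\phi+\sigma z,\sigma]=\LL_0[\phi]+\ell H'\sigma^2,\qquad\lambda_2(\theta)=\frac{\ell H'}{\|w\|^2}\,\theta^2+\OO(\theta^4),
\end{equation}
the second formula holding for $\tau>0$. Thus a regular wave has $\ind\Q=1$ exactly when $H'\geq0$.

\begin{defn}
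Let $\tau>0$. A regular periodic wave is a \emph{fold} if $H$ has a strict local minimum there along the branch and, for some $\gamma>0$,
\begin{equation}\label{fold}
\lambda_2(\theta)\leq-\gamma\theta^4\quad\text{and}\quad\lambda_3(\theta)>0\qquad\text{for }0\leq\theta\leq1/2 .
\end{equation}
\end{defn}

\subsection{The second eigenvalue}

The first inequality in \eqref{fold} comes from concavity properties of the symbol. It needs no information about the shape or size of the wave.

\begin{lem}\label{lem-second}
For each $\bar\ell$ the following holds when $\tau>0$ is small enough. Let $u$ be a nonconstant periodic wave with $\ell\leq\bar\ell$ and any $c<1$.
\begin{enumerate}[(i)]
\item If $\ell\leq1/4$, then $\ind\Q\geq2$.
\item If $u$ is regular and $H'=0$, then $\lambda_2(\theta)\leq-\gamma\theta^4$ on $[0,1/2]$ for some $\gamma>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tilde w_n=w_{n+1}$, so that $(\LL_\theta\tilde w)_n=(\m(n+\theta)-\m(n+1))w_{n+1}$. With
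\[
C_\theta(n)=\m(n+\theta)+\m(n+1-\theta)-\m(n)-\m(n+1),
\]
pairing positive and negative indices gives
\begin{equation}\label{two}
\begin{split}
\LL_\theta\Big[\frac A\theta w+B\tilde w\Big]={}&-B^2\Delta_{1-\theta}(1)w_1^2\\
&-\sum_{n\geq1}\Big(\frac{\Delta_\theta(n)}{\theta^2}A^2w_n^2-2\frac{C_\theta(n)}\theta ABw_nw_{n+1}+\Delta_{1-\theta}(n+1)B^2w_{n+1}^2\Big).
\end{split}
\end{equation}
We claim that each summand is positive definite in $(Aw_n,Bw_{n+1})$ for $0\leq\theta\leq1/2$, where $\theta=0$ is understood as a limit. The three quantities
\[
\frac{\Delta_\theta(n)}{\theta^2},\qquad\frac{\Delta_{1-\theta}(n+1)}{(1-\theta)^2},\qquad\frac{C_\theta(n)}{\theta(1-\theta)}
\]
are averages of $-\m''>0$ against symmetric probability measures centered at $n$, $n+1$ and $n+\frac12$. Their variances are $\theta^2/6$, $(1-\theta)^2/6$ and the mean of these two. We must show that $r_n(\theta)=\Delta_\theta(n)\Delta_{1-\theta}(n+1)/C_\theta(n)^2$ exceeds $1$.

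Consider first the symbol $\sqrt\xi=C\int_0^\infty(1-e^{-s\xi})s^{-3/2}\dif s$. Then $\Delta_\theta(n)$, $\Delta_{1-\theta}(n+1)$ and $C_\theta(n)$ are the squared norms and the inner product of
\[
2e^{-sn/2}\sinh(s\theta/2)\quad\text{and}\quad2e^{-s(n+1)/2}\sinh(s(1-\theta)/2)
\]
in $L^2(Cs^{-3/2}\dif s)$. So $r_n>1$ on $[0,1/2]$ by the Cauchy--Schwarz inequality. Taylor expansion of the averages, in which the variances cancel, gives $r_n=1+\frac38n^{-2}+\OO(n^{-3})$. Hence $r_n\geq1+\gamma n^{-2}$ for all $n$ and $\theta$. By \eqref{asym}, passing to $\m$ multiplies $r_n$ by $1+\OO(\tau n^{-2})$. This proves the claim.

It follows that \eqref{two} is negative definite in $(A,B)$ as soon as $\Delta_{1-\theta}(1)>0$. At $\theta=0$ this condition reads $1<\ell^{-1/2}(2-\sqrt2+\OO(\tau))$, which proves (i). For $1/8\leq\theta\leq1/2$ it holds by \eqref{asym}, because $\sqrt\theta+\sqrt{2-\theta}<2$. So $\lambda_2<0$ on $[1/8,1/2]$.

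It remains to prove (ii) for $0<\theta\leq1/8$. Here $\ell>1/4$ by (i) and \eqref{Hprime}. Also $m_\tau(k)\leq1$ for $0\le k\leq1/(2\tau)$ and $\tau\leq1/4$, since $(k\coth k-1)/k^2$ is decreasing. Therefore $\m(\theta)\leq1$. For $n\geq1$ let
\[
q_n=-\m''(n),\qquad P_n^\pm=\frac{\m(n)\pm\theta\m'(n)-\m(n\pm\theta)}{\theta^2},\qquad T_n=q_n\Big(\frac1{P_n^+}+\frac1{P_n^-}\Big).
\]
As a function of $t=\theta/n$, $T_n$ is even, analytic for $|t|\leq1/2$, and equal to $4$ at $t=0$. For the symbol $\sqrt\xi$ it is $2+\sqrt{1+t}+\sqrt{1-t}\leq4-t^2/4$. Passing to $\m$ changes it by $\OO(\tau)$ on the disc, and hence by $\OO(\tau t^2)$. Thus $T_n\leq4-t^2/8$.

Since $H'=0$, \eqref{z} gives $\sum_n\m'(n)w_nz_n=-\LL_0[z]=\sum_{n\geq1}q_nw_n^2$. Therefore
\[
\begin{split}
\LL_\theta\Big[\frac A\theta w+Bz\Big]={}&(\m(\theta)-1)B^2z_0^2\\
&-\sum_{n\geq1}\Big(q_nw_n^2(B^2-2AB)+P_n^+(Aw_n+B\theta z_n)^2+P_n^-(Aw_n-B\theta z_n)^2\Big).
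\end{split}
\]
The last two terms in the sum add up to at least $4q_nA^2w_n^2/T_n$, whatever $z_n$ is. Hence
\[
\LL_\theta\Big[\frac A\theta w+Bz\Big]\leq-\sum_{n\geq1}q_nw_n^2\Big((A-B)^2+\frac{\theta^2A^2}{32n^2}\Big)\leq-\gamma\theta^2(A^2+B^2).
\]
The test vector has squared norm $\OO(\theta^{-2}(A^2+B^2))$, so (ii) follows from the min-max principle.
\end{proof}

\subsection{The third eigenvalue}

The index of $\Q$ involves only periodic perturbations and changes of the period. In the limit $\tau=0$ it nevertheless controls every Bloch parameter.

\begin{lem}\label{lem-limit}
Let $\tau=0$, and let $u$ be a nonconstant periodic wave with $\ind\Q=1$. Then
\begin{enumerate}[(i)]
\item $\lambda_3(\theta)>0$ for $0<\theta\leq1/2$;
\item every null vector $(\phi,\sigma)$ of $\Q$ with $\phi_0=0$ is a multiple of $(w,0)$;
\item $u$ is regular if $c\leq0$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app-limit}. The symbols do not converge uniformly near $\xi=0$ as $\tau\to0$, so in passing to $\tau>0$ we discard the mode $n=0$.

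\begin{prop}\label{prop-third}
Given $\omega_0,\bar\ell,\bar J>0$, there is $\eps>0$ such that the following holds when $\tau>0$ is small enough. Let $u$ be a nonconstant periodic wave with
\begin{equation}\label{class}
-\omega_0\leq c<1,\qquad1/4\leq\ell\leq\bar\ell,\qquad J\leq\bar J,\qquad\ind\Q=1 .
\end{equation}
Then
\begin{enumerate}[(i)]
\item $\lambda_3(\theta)>0$ for $0<\theta\leq1/2$;
\item every $\phi\in\Ker\LL_0$ with $\phi_0=0$ is a multiple of $w$;
\item $u$ is regular if $c\leq0$ or $\|u-u_0\|\leq\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that one of the statements fails along a sequence with $\tau,\eps\to0$. We may assume that $c$, $\ell$ and $\theta$ converge, and that $u$ converges in every $H^s$.

\emph{Case 1: the limit is nonconstant.} Then it satisfies the hypotheses of Lemma \ref{lem-limit}. Orthonormal families in $\Ker\LL_0$ converge along a subsequence, so (ii) and (iii) follow from that lemma and \eqref{null}. If $\theta$ has a positive limit, the forms $\LL_\theta$ converge in norm on $H^{1/4}$, and (i) follows as well.

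Let $\theta\to0$. The limiting form $\Q$ is coercive on a subspace $Y\subset H^{1/4}\times\R$ of codimension three. It is defined, in terms of the limiting wave, by $\phi_0=0$, $\langle\phi,w\rangle=0$ and $\Q$-orthogonality to $(u,0)$. The forms \eqref{Qtheta} converge in norm to $\Q$ on $\{\phi_0=0\}$, so they are eventually positive on $Y$. The map $(\phi,\sigma)\mapsto\phi+\sigma w/\theta$ is onto, has a one-dimensional kernel, and is then injective on $Y$. So $\LL_\theta$ is positive on a subspace of codimension two, which is (i).

\emph{Case 2: the limit is a constant $\bar u$.} Then $w/\|w\|$ converges in every $H^s$, along a subsequence, to an odd null vector of the diagonal matrix $\m(n)-c-2\bar u$. This matrix has index at most one, so $c+2\bar u=\m(1)$ in the limit, and the null vector is supported on $n=\pm1$. If $\theta$ has a positive limit, then $\LL_\theta$ is eventually positive on $\{\phi_0=\phi_{-1}=0\}$, and (i) holds.

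For small $\theta$, restrict $\LL_\theta$ to $\{\phi_0=0\}$. The block $|n|\geq2$ is uniformly positive. Let $D(\theta)$ be the determinant of its $2\times2$ Schur complement. Then $D$ is even and analytic on a fixed complex disc, $D(0)=0$, and $D$ converges uniformly to $(\m(1+\theta)-\m(1))(\m(1-\theta)-\m(1))$. Hence $D(\theta)/\theta^2<0$ on a fixed real neighborhood of $0$. The restriction therefore has exactly one nonpositive eigenvalue, and (i) holds again.

Finally we show that $u$ is regular, which gives (ii) and (iii). An odd element of $\Ker\LL_0$ is determined by $\phi_1$, so it is a multiple of $w$. Let $\phi\in\Ker\LL_0$ be even, and put $a=\|u-u_0\|_\infty$, which is comparable to $|u_1|$. By \eqref{null} we have $\langle\m'w,\phi\rangle=0$, so $\phi_1=o(\|\phi-\phi_0\|)$. The rows $|n|\geq2$ of $\LL_0\phi=0$ then give $\|\phi-\phi_0\|\leq Ca|\phi_0|$. The row $n=1$ becomes $u_1\phi_0=o(a|\phi_0|)$. Thus $\phi=0$.
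\end{proof}

\section{Reduction to a lattice equation}\label{sec-red}

\begin{thm}\label{thm-bif}
Let $p=u(\ell_*)$ be a fold. For every $\ell\neq\ell_*$ in a one-sided neighborhood of $\ell_*$, equation \eqref{steady} has a generalized solitary wave whose ripple corresponds to $u(\ell)$.
\end{thm}

In the proof we fix $\ell=\ell_*$ in $\m$ and write $x$ for the independent variable in \eqref{eq}. The wave $u(\ell_*(1+a))$ then corresponds to a solution $p_a$ of period $2\pi(1+a)$. By analyticity,
\begin{equation}\label{Htilde}
\tilde H(a):=H(\ell_*(1+a))-H(\ell_*)=Ca^{2N}+\OO(a^{2N+1})\quad\text{for some }N\geq1 .
\end{equation}

\subsection{The augmented system}

Let $f(u)=cu+u^2$, and let $K$ be the convolution kernel of $1/\m$. We move the contour in the Fourier integral for $K$ to two rays of slope $\pm1$, issuing from a point just above the origin. This shows that $K$ extends analytically to $|\arg x|\leq\pi/8$, with
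\begin{equation}\label{K}
|K^{(j)}(x)|\leq C_j|x|^{-1/2-j}e^{-\gamma|x|}.
\end{equation}
Convolution with $K$ gains half a derivative. So bounded solutions of $u=K*f(u)$ are smooth and solve \eqref{eq}.

We use a first integral of the type studied by Bakker \& Scheel \cite{BS}. For $u\in C^1_b$ put $F=f(u)$ and
\[
\HH(x)=-\iint_{y<x<y'}K'(y'-y)F(y)F(y')\dif y\dif y'-\frac c2u^2-\frac13u^3+F\,(u-K*F).
\]
The derivative of the first term is $F\,(K*F)'$, and hence
\begin{equation}\label{noether}
\HH'=F'\,(u-K*F).
\end{equation}
For a periodic wave, the mean of the first term is $\frac12\sum_n(\xi/\m)'(n)F_n^2=\frac12\sum_n(\m(n)-n\m'(n))u_n^2$. So $\HH=H$ on periodic waves.

To allow the phase to drift, write $U(X)=u(x(X))$ with $x(X)=\int_0^X\kappa$. Convolution with $K$ becomes
\[
K_\kappa F(X)=\int_\R K\Big(\int_{\min(X,Y)}^{\max(X,Y)}\kappa\Big)F(Y)\kappa(Y)\dif Y,
\]
and $\HH$ becomes a function $\HH[U,\kappa]$ of $X$. With $g=f(p)'\not\equiv0$ and $Z=(U,\kappa,\mu)$, define
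\[
\mathcal F(Z)=\Big(U-K_\kappa f(U)-\mu g,\quad\kappa'-p'(U-p),\quad\mu'-\HH[U,\kappa]+H(\ell_*)\Big).
\]
The second component fixes the parametrization. The artificial unknown $\mu$ lets us prescribe the value of $\HH$, in the spirit of Baumgarte's stabilization of first integrals \cite{Baumgarte}.

By \eqref{K} and the identity $(K_\kappa F)'=\kappa K_\kappa(F'/\kappa)$, the map $\mathcal F\colon(C^1_b)^3\to C^1_b\times C_b\times C_b$ is analytic near its zero $Z_*=(p,1,0)$. For small $\eta>0$, its derivative is also bounded, and analytic in $Z$, between the corresponding spaces with weights $e^{\pm\eta|X|}$. The map is equivariant under translation by $2\pi$, and under the reflection whose fixed points have $U,\kappa$ even and $\mu$ odd.

We use repeatedly that $\partial^2-g^2$ and $\partial^2-(p')^2$ have bounded inverses on $L^\infty(\R)$, their potentials being periodic, of one sign and nonzero. Let $e_3=(0,0,1)$. Suppose that $Z$ is close to $Z_*$ and that $\mathcal F(Z)+he_3=0$ for a constant $h$. Then \eqref{noether} gives $\mu''=gf(U)'\mu$, and $gf(U)'$ is uniformly close to $g^2$. We conclude that
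\begin{equation}\label{true}
\mu=0,\qquad u\text{ solves \eqref{eq}},\qquad\HH=H(\ell_*)+h .
\end{equation}

\subsection{The reduced equation}

Let $(\Pi Z)_j$ be the mean of $\kappa$ over $[2\pi j-\pi,2\pi j+\pi]$. For $\alpha\in\ell^\infty(\Z)$, let $\mathcal I\alpha$ be $e_3$ times the piecewise linear function with values $\alpha_j$ at $2\pi j$. Put $\A=D\mathcal F(Z_*)$ and $\A^\delta=\A+\delta\,\mathcal I\Pi$.

\begin{lem}\label{lem-inv}
For some $\delta\neq0$ the operator $\A^\delta$ is invertible, also between the weighted spaces when $\eta$ is small. The operator $1-\delta\,\Pi(\A^\delta)^{-1}\mathcal I$ is a convolution on $\Z$. Its symbol $d(\theta)$ is even, analytic and $1$-periodic, has a double zero at $0$, and has no real zeros outside $\Z$.
\end{lem}

\begin{proof}
Let $\A^\delta_\theta$ be the restriction to functions satisfying $\dot Z(X+2\pi)=e^{2\pi i\theta}\dot Z(X)$. It is a compact perturbation of $\dot Z\mapsto(\dot U-\dot\mu g,\dot\kappa',\dot\mu')$, so it is Fredholm of index zero. Write $\dot\kappa=s'$ and $\dot U=\phi+sp'$. The pair $(sp',s')$ is an infinitesimal reparametrization of $p$. So $\A\dot Z=ve_3$ reads
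\begin{equation}\label{linsys}
\phi-K*(f'(p)\phi)=g\dot\mu,\qquad s''-(p')^2s=p'\phi,\qquad\dot\mu'-\dot\HH\phi=v,
\end{equation}
where $\dot\HH$ is the linearization of $\HH$ at $p$. By \eqref{noether}, these equations imply
\begin{equation}\label{mudot}
\dot\mu''-g^2\dot\mu=v'.
\end{equation}

Let $0<|\theta|\leq1/2$, and choose $s$ with the same multiplier as $\dot Z$. If $v=0$, then $\dot\mu=0$. Next $\phi=0$ by \eqref{fold}, and then $s=0$. So $\A_\theta$ is invertible, and $\Pi\A_\theta^{-1}\mathcal I$ multiplies the sequence $(e^{2\pi ij\theta})_j$ by a number $\rho(\theta)$. By reflection and conjugation, $\rho$ is even and real. For the corresponding $v$ we have $v'=\OO(\theta)$, so $\dot\mu=\OO(\theta)$ in $W^{2,\infty}$. Since $\|\LL_\theta^{-1}\|\leq C\theta^{-4}$ by \eqref{fold}, both $\phi$ and $s$ are $\OO(\theta^{-3})$. Hence
\begin{equation}\label{rho}
2\pi\rho(\theta)=(e^{2\pi i\theta}-1)s(-\pi)=\OO(\theta^{-2}).
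\end{equation}

Now let $\theta=0$, and put $\dot p=\partial_ap_a|_{a=0}$. Then $\dot p+Xp'$ is periodic, and $\dot\HH\dot p=\tilde H'(0)=0$. Take $\phi=\dot p$ and $\dot\mu=0$, and solve the second equation of \eqref{linsys} with $s-X$ periodic. This gives an element of $\Ker\A_0$ with $\Pi\dot Z=1$.

On the other hand, $\A_0^\delta$ is injective for every $\delta\neq0$. Indeed, let $\dot Z$ be in its kernel and put $a=\langle\dot\kappa\rangle$, so that $v=-\delta a$. Then $\dot\mu=0$ by \eqref{mudot}. The periodic function $\phi-a\dot p$ lies in $\Ker\LL_0$, so it equals $bp'$ for some $b$. Hence $\dot\HH\phi=0$, which gives $a=0$. The second equation of \eqref{linsys} now gives $s+b=0$, so $\dot Z=0$.

It follows that $d$ is analytic near $0$ and that $d(0)=0$. For $\theta\neq0$, the operator $\A_\theta^\delta$ is invertible exactly when $1+\delta\rho\neq0$, and then $d=1/(1+\delta\rho)$. By \eqref{rho} and evenness, $\rho$ has a pole of order exactly two. Choose $\delta$ small, with the sign of $\lim_{\theta\to0}\theta^2\rho(\theta)$. Then $\A_\theta^\delta$ is invertible for all real $\theta$.

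The operators $e^{-i\theta X}\A^\delta e^{i\theta X}$ on periodic functions are analytic in $\theta$, so they are invertible in a strip. Take the Bloch transform of a compactly supported right-hand side and shift the contour in $\theta$. This gives an exponentially decaying solution. Summing over a periodic partition of unity produces a two-sided inverse of $\A^\delta$, on the bounded and on the weighted spaces.
\end{proof}

By the implicit function theorem, the equation
\[
\mathcal F(Z)+he_3+\delta\,\mathcal I\big(\Pi(Z-Z_*)-\alpha\big)=0
\]
has a unique solution $Z(\alpha,h)$ near $Z_*$, analytic in small $(\alpha,h)\in\ell^\infty\times\R$. By \eqref{true}, it yields a solution of \eqref{eq} whenever $\alpha=\Pi(Z-Z_*)$. Let $\mathcal C$ be the invertible convolution with symbol $4\sin^2(\pi\theta)/d(\theta)$. We must solve
\[
R(\alpha,h):=\mathcal C\big(\alpha-\Pi(Z(\alpha,h)-Z_*)\big)=0 .
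\]
The map $R$ commutes with shifts and with the reflection $j\mapsto-j$. Moreover $D_\alpha R(0,0)=-\Delta$, where $\Delta$ is the second difference. A Neumann series shows that $D_\alpha Z(\alpha,h)$ is uniformly bounded between the weighted spaces, also for complex $(\alpha,h)$. Together with Cauchy's estimates this gives, for some $\eta>0$,
\begin{equation}\label{local}
|\partial_{\alpha_i}R_0|\leq Ce^{-\eta|i|},\qquad|\partial_{\alpha_i}\partial_{\alpha_k}R_0|\leq Ce^{-\eta(|i|+|k|)},
\end{equation}
and the derivatives of $R_0$ are represented by these kernels.

If $\alpha$ is a constant $a$, then $Z$ is periodic and symmetric, and $b=\Pi(Z-Z_*)$ is constant. So \eqref{true} applies with $h+\delta(b-a)$ in place of $h$. It gives $u=p_b$ and $\tilde H(b)=h+\delta(b-a)$. Since $\tilde H'(0)=0$, it follows that
\begin{equation}\label{const}
R_j(a,h)=r(a,h)\big(\tilde H(a)-h\big),\qquad r\text{ analytic},\quad r(0,0)\neq0 .
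\end{equation}

\subsection{Homoclinic solutions}

\begin{proof}[Proof of Theorem \ref{thm-bif}]
We take a long-wave limit, as Friesecke \& Pego \cite{FP} did for lattice solitary waves. With $C$ as in \eqref{Htilde}, let $\eps$ be small and of the sign for which $\nu^2:=Cr(0,0)\eps^{2N-1}$ is positive. Take $\nu>0$, $h=\tilde H(\eps)$ and $\alpha=\eps y$. On even sequences we use the norm
\[
\|B\|_\nu=\sup_je^{\nu|j|}\big(|B_j|+\nu^{-1}|B_{j+1}-B_j|+\nu^{-2}|(\Delta B)_j|\big).
\]

Suppose that $\|y-1\|_\nu$ is bounded, and expand $R_j$ about the constant sequence $\alpha_j$. By \eqref{local}, the quadratic remainder is $\OO(\eps^2\nu^2e^{-\nu|j|})$. The operator $D_\alpha R(\alpha_j,h)+\Delta$ is a convolution with an \emph{even} kernel of size $\OO(\eps e^{-\eta|i|})$. It therefore sees only the differences $\alpha_{j+i}+\alpha_{j-i}-2\alpha_j$, and its contribution obeys the same bound. With \eqref{Htilde} and \eqref{const}, we obtain
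\begin{equation}\label{lattice}
\frac{R_j(\eps y,h)}{\eps\nu^2}=-\nu^{-2}(\Delta y)_j+y_j^{2N}-1+\OO(\eps e^{-\nu|j|}).
\end{equation}

The equation $Y''=Y^{2N}-1$ has a nonconstant even solution $Y$ which tends to $1$ at the exponential rate $\sqrt{2N}>1$. Let $L_\nu=-\nu^{-2}\Delta+2NY(\nu j)^{2N-1}$. We claim that, for small $\nu$ and even $B$,
\[
\|B\|_\nu\leq C\sup_je^{\nu|j|}|(L_\nu B)_j| .
\]
This holds for $-\nu^{-2}\Delta+2N$, by its explicit Green function. Suppose that it fails for $L_\nu$ along a sequence $\nu\to0$, with $\|B\|_\nu=1$. The interpolants of $B$ then converge locally, along a subsequence, to a bounded even solution of $B''=2NY^{2N-1}B$. Bounded solutions are multiples of the odd function $Y'$, so the limit is zero. Hence $(Y^{2N-1}-1)B\to0$ in the weighted norm, which contradicts the constant-coefficient estimate. The claim follows. As $L_\nu$ is Fredholm of index zero, it is invertible.

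Put $y_j=Y(\nu j)+B_j$. By \eqref{lattice}, the image of $B$ under
\[
B\mapsto B-L_\nu^{-1}R(\eps y,h)/(\eps\nu^2)
\]
has norm at most $C(|\eps|+\|B\|_\nu^2)$. So this map preserves $\{\|B\|_\nu\leq|\eps|^{2/3}\}$. That set is convex and compact in $\ell^\infty$, and the map is continuous on it. Schauder's theorem gives an even, nonconstant solution $\alpha$ of $R(\alpha,h)=0$ with $\alpha_j-\eps=\OO(e^{-\nu|j|})$.

Let $u$ be the corresponding even solution of \eqref{eq}. The constant sequence $\eps$ corresponds to $p_\eps$, with some parametrization $x_\eps(X)$. The weighted bound on $D_\alpha Z$ shows that $Z(\alpha,h)-Z(\eps,h)$ decays exponentially. Hence $x(X)-x_\eps(X)\to\pm s$ for some $s$, and $u(x)-p_\eps(x\mp s)\to0$ exponentially.

It remains to check that $u$ is not periodic. Otherwise $u=p_\eps(\cdot-s)$. Then $t=x-x_\eps-s$ tends to $0$ at $+\infty$, and the second component of $\mathcal F$ gives
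\[
t''=p'\,\big(p_\eps(x_\eps+t)-p_\eps(x_\eps)\big).
\]
Both $t'$ and the bracket are $\OO(\eps)$. Since $p$ is nonconstant, $|t|$ cannot reach any given small positive value once $\eps$ is small. So $t''=((p')^2+o(1))t$, which forces $t=0$. Then $\alpha$ is constant, a contradiction.
\end{proof}

\section{Existence at large speeds}\label{sec-large}

As $\omega=-c\to\infty$, ground states become trains of narrow spikes. We need the following theorem of Frank, Lenzmann \& Silvestre \cite[Theorem 3]{FLS}; see also \cite{FL}. \emph{If $Q\in H^{1/4}(\R)$ is a positive solution of $|D|^{1/2}Q+Q=Q^2$ and $L_+=|D|^{1/2}+1-2Q$ has Morse index one, then $\Ker L_+$ is spanned by $Q'$.}

In the next lemma $\m$ may be a general symbol.

\begin{lem}\label{lem-spike}
Consider a sequence with $\omega\to\infty$ and with $\ell$ convergent in $(0,\infty)$. Let $\m\geq0$ be even symbols which converge pointwise to $\m_\infty$ and satisfy, uniformly,
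\[
\big|\m(\xi)-|\xi/\ell|^{1/2}\big|\leq C,\qquad|\m^{(k)}(\xi)|\leq C_k(1+|\xi|)^{1/2-k}.
\]
Let $u$ be periodic waves with $J\leq C\omega$ and $\lambda_2(0)\geq0$. Then, along a subsequence:
\begin{enumerate}[(i)]
\item $\max u-\min u\geq\omega-1$, and $\lambda_3(\theta)\geq\gamma\omega$ for all $\theta$.
\item For each $u$ there is a smooth even function $S$ on $[-1/2,1/2]$ such that $\lambda_2$ equals $S$ times a factor lying between two positive constants, which may depend on $u$. The functions $\omega^2S$ converge in $C^4$ to a positive multiple of
\[
\Gamma(\theta)=-\sum_{j\neq0}\mathcal N_\infty''(2\pi j)(1-\cos2\pi j\theta),
\]
where $-\mathcal N_\infty$ is the convolution kernel of $\m_\infty$ away from the origin.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ident} we have $\|u\|\leq C$, $u_0=\OO(1/\omega)$ and $\max u\geq\omega$. This gives the first claim in (i).

Put $q(y)=\omega^{-1}u(y/\ell\omega^2)$, a function on a circle of length $2\pi\ell\omega^2$. It solves $|D|^{1/2}q+q=q^2$, up to a multiplier of size $\OO(1/\omega)$. It is bounded in $H^{1/4}$ and hence in every $H^s$. Along any sequence of points where $|q|\geq\gamma$, translates of $q$ converge locally, along a subsequence, to a nonzero solution $Q$ on $\R$. This solution is positive, because $(|D|^{1/2}+1)^{-1}$ has a positive kernel, and $L_+[Q]<0$. Two such sequences at diverging distance would give $\lambda_2(0)<0$. Since $q$ is even, after a shift by half a period if necessary we find that $q\to Q$ uniformly, and that $L_+$ has index one.

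Now apply the equation to $q$ times a cutoff to $|y|\geq R$. The commutator has norm $\OO(R^{-1/2})+o(1)$, so $q\to Q$ in $L^2$. The same argument gives compactness of normalized eigenfunctions of $\LL_0/\omega$ with eigenvalues below $1/2$. The quoted theorem then implies $\lambda_3(0)\geq\gamma\omega$. Since $\LL_\theta-\LL_0=\OO(1)$, (i) follows. Moreover $\lambda_1(0)\leq-\omega$. So, if $P$ is the orthogonal projection onto $w^\perp$, then $P\LL_\theta P$ has index one on $w^\perp$ and an inverse of size $\OO(1/\omega)$.

We next describe $u$ itself. The functions $u^2$ converge, as measures, to $A\sum_j\delta_{2\pi j}$ with $A>0$. Since $u_n=(u^2)_n/(\m(n)+\omega)$, the functions $\omega u$ converge to the same limit in $H^{-1}$. Let $\zeta_1,\zeta_2$ be periodic cutoffs vanishing near $2\pi\Z$, with $\zeta_2=1$ near the support of $\zeta_1$. On that support $u=o(\omega)$. So the equation $(\M+\omega-2u)(\zeta_1u')=[\M,\zeta_1]u'$ gives
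\[
\omega\|\zeta_1u'\|\leq C\|\zeta_2u'\|+C\|u'\|_{H^{-2}}\leq C\|\zeta_2u'\|+C/\omega .
\]
Starting from $\|u'\|\leq C\omega^2$ and iterating four times, we obtain
\begin{equation}\label{away}
\|\zeta_1u'\|=\OO(\omega^{-2}).
\end{equation}

Let $a_\theta=\sum_je^{2\pi ij\theta}\chi(\cdot-2\pi j)$, where the translates of the even function $\chi\in C_c^\infty$ form a partition of unity and $\chi=1$ on $[-1,1]$. Put $f_\theta=e^{-i\theta X}a_\theta u'$. Then $\langle f_\theta,u'\rangle/\|u'\|^2\to1$, so $f_\theta$ is transversal to $w^\perp$. Hence $\LL_\theta$ is congruent to the direct sum of $P\LL_\theta P$ and the number
\[
S(\theta)=\LL_\theta[f_\theta]-\big\langle(P\LL_\theta P)^{-1}P\LL_\theta f_\theta,P\LL_\theta f_\theta\big\rangle .
\]
This gives the comparison of $\lambda_2$ with $S$. Let $-\mathcal N$ be the kernel of $\m$ away from the origin. It is smooth, $\OO(|X|^{-3/2})$ at the origin and rapidly decaying, all uniformly. Because $\LL_0u'=0$,
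\[
\begin{split}
e^{i\theta X}\LL_\theta f_\theta(X)&=\int_\R\mathcal N(X-Y)\big(a_\theta(X)-a_\theta(Y)\big)u'(Y)\dif Y,\\
\LL_\theta[f_\theta]&=\frac1{4\pi}\int_{-\pi}^\pi\int_\R\mathcal N(X-Y)\big|a_\theta(X)-a_\theta(Y)\big|^2u'(X)u'(Y)\dif Y\dif X .
\end{split}
\]
Both kernels define bounded operators on $L^2$. They are smooth when $X$ or $Y$ is near $2\pi\Z$, where $a_\theta$ is locally constant. The same is true of their $\theta$-derivatives. We use the convergence of $\omega u$ near $2\pi\Z$ and \eqref{away} elsewhere. This gives $\LL_\theta f_\theta=\OO(1/\omega)$ in $L^2$ and $\omega^2\LL_\theta[f_\theta]\to A^2\Gamma/2\pi$, together with all $\theta$-derivatives. The second term of $S$ is therefore $\OO(\omega^{-3})$ in $C^4$, and (ii) follows.
\end{proof}

\begin{lem}\label{lem-Gamma}
Let $\m_\infty(\xi)=m_\tau(\xi/\tau\ell)$ with $0<\tau\leq1/3$. Then $\Gamma''(0)<0$ for small $\ell$, and $\Gamma''(0)>0$ for large $\ell$. If $\Gamma''(0)=0$, then $\Gamma(\theta)\leq-\gamma\theta^4$ on $[0,1/2]$.
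\end{lem}

\begin{proof}
Rotate the Fourier contour to the imaginary axis. For $x>0$, minus the kernel of $m_\tau$ is then $\int_0^\infty\varrho(t)e^{-tx}\dif t$, where $\pi\varrho(t)=\IM m_\tau(it+0)$. In the first quadrant, $\arg(1+\tau\xi^2)\in(0,\pi)$ and $\arg(\tanh\xi/\xi)\in(-\pi,0)$. With $t_0=\tau^{-1/2}>\pi/2$ we find
\[
\pi\varrho(t)=\operatorname{sgn}(t-t_0)\,\Big((\tau t^2-1)\frac{\tan t}t\Big)_+^{1/2}.
\]
Put $T=2\pi\tau\ell$ and $\vartheta=2\pi\theta$. Summing geometric series shows that $\Gamma$ is a positive multiple of
\[
(1-\cos\vartheta)\int\dif\nu-(1-\cos\vartheta)^2\int\frac{\dif\nu(t)}{\cosh tT-\cos\vartheta},\qquad\dif\nu=-\frac{t^2\varrho(t)\coth(tT/2)}{\cosh tT-1}\dif t .
\]
The measure $\nu$ is nonnegative below $t_0$ and nonpositive above $t_0$. It is strictly positive just above $\pi/2$, so $\int\dif\nu>0$ for large $T$. As $T\to0$, Fatou's lemma gives $T^3\int\dif\nu\to-\infty$, because $\int_{t_0}^\infty\varrho(t)t^{-1}\dif t=\infty$. If $\int\dif\nu=0$, the second integral is positive for every $\vartheta$, since its integrand is strictly decreasing in $t$.
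\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
By the symmetry $c\mapsto2-c$ we may take $c=-\omega$. It suffices to find folds as in Lemma \ref{lem-spike}(i) along a subsequence of any sequence with $\omega\to\infty$ and $\tau\to\tau_\infty\in[0,1/3]$. Theorem \ref{thm-bif} then gives the waves, and their ripples are close to the fold.

If $\tau_\infty>0$, the symbols satisfy the hypotheses of Lemma \ref{lem-spike}. We choose $\ell_1<\ell_2$ with $\Gamma''(0)<0$ at $\ell_1$ and $\Gamma''(0)>0$ at $\ell_2$.

If $\tau_\infty=0$, we apply Lemma \ref{lem-spike} to $\beta+(1-\beta)\m$ instead. Here $\beta$ is an even cutoff supported in $(-1/2,1/2)$ and equal to $1$ near $0$. This leaves $u$, $\LL_0$ and the expression \eqref{z} for $H'$ unchanged, and it changes $\LL_\theta$ by $\OO(1)$. By Poisson summation, $\Gamma=\theta^2\beta(\theta)/2\pi+\ell^{-1/2}\Gamma_1(\theta)$ with $\Gamma_1$ independent of $\ell$. We take $\ell_1=1/4$, and $\ell_2$ so large that $\Gamma''(0)>0$.

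In both cases, start from a ground state at $\ell_2$. It has $\lambda_2(0)\geq0$, and a test function of width $\omega^{-2}$ shows that $J\leq C\omega$. By \eqref{gronwall} and Lemma \ref{lem-spike}(i), for large $\omega$ it continues to a branch of regular waves on all of $[\ell_1,\ell_2]$. On this branch $J\leq C\omega$, and $\lambda_3(\theta)>0$ for all $\theta$. By \eqref{Hprime}, $H'$ has the sign of $S''(0)$. Hence $H'(\ell_1)<0<H'(\ell_2)$, where for $\tau_\infty=0$ the first inequality comes from Lemma \ref{lem-second}(i). So the analytic function $H$ has a strict local minimum in $(\ell_1,\ell_2)$.

It remains to bound $\lambda_2$ at this minimum. If $\tau_\infty=0$, the bound is Lemma \ref{lem-second}(ii). If $\tau_\infty>0$, then $S(0)=S''(0)=0$ there, so $\Gamma''(0)=0$ in the limit. Lemma \ref{lem-Gamma} and the $C^4$ convergence of the even functions $\omega^2S$ then give $\omega^2S\leq-\gamma\theta^4$.
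\end{proof}

\section{Existence at all but finitely many speeds}\label{sec-all}

Fix $\omega_0=c_0$, the constant in Theorem \ref{thm-large}. We first find a wave with $\ind\Q=1$ and negative Hamiltonian.

\begin{lem}\label{lem-start}
There is $\bar\ell$ such that the following holds for all small $\tau>0$ and all $c\in[-\omega_0,1)$. For some $H^\circ<0$, the function $I(\ell)-H^\circ\ell$ has a local minimum at some $\ell^\circ\leq\bar\ell$.
\end{lem}

\begin{proof}
It suffices to find $H^\circ<0$ and $\ell_1<\ell_2<\ell_3\leq\bar\ell$ such that
\begin{equation}\label{three}
I(\ell_2)-H^\circ\ell_2<I(\ell_i)-H^\circ\ell_i\qquad\text{for }i=1,3 .
\end{equation}
Note that, by \eqref{asym}, $\m(n)$ is increasing in $n\geq1$ and decreasing in $\ell\le\bar\ell$ when $\tau$ is small.

For $\tau=0$ and $c\leq0$, Lemma \ref{lem-level} provides $\ell_1<\ell_2$ with $I(\ell_1)>I(\ell_2)$. Then \eqref{three} holds if we take first $|H^\circ|$ small and then $\ell_3$ large. These inequalities persist for nearby $(\tau,c)$. By compactness, this covers $-\omega_0\leq c\leq c_1$ for some $c_1>0$.

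For $c_1\leq c<1$, let $\ell_3\leq2/c_1^2$ be the value at which $\m(1)=c$. The test function $\sqrt t\cos X+t\cos2X$ with $t=\ell_3-\ell$ gives $I(\ell)=\OO((\ell_3-\ell)^2)$, and we set $I(\ell_3)=0$. Fix any $\ell_1<\ell_3$. Then \eqref{three} holds if we take first $|H^\circ|$ small and then $\ell_2$ close to $\ell_3$.
\end{proof}

Since $I(\ell^\circ)\leq\bar\ell(1+\omega_0)^3/6$, estimate \eqref{gronwall} provides a constant $\bar J$ with the following property: $J\leq\bar J$ along any branch issuing from a ground state at $\ell^\circ$, as long as $1/4\leq\ell\leq\ell^\circ$. Choose $\tau_0\leq1/3$ so that Lemmas \ref{lem-second} and \ref{lem-start} and Proposition \ref{prop-third} apply with these constants. Fix $\tau\in(0,\tau_0]$.

\begin{lem}\label{lem-finite}
Only finitely many speeds admit a nonconstant periodic wave which satisfies \eqref{class} and is not regular. All of them lie in $(0,1)$.
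\end{lem}

\begin{proof}
Let $\mathcal Z$ be the set of such triples $(u,\ell,c)$. On $\mathcal Z$ we have $c>0$ and $\|u-u_0\|\geq\eps$, by Proposition \ref{prop-third}(iii). Hence $c\leq1-\eps$ by \eqref{ident}, and $\mathcal Z$ is compact.

At a point of $\mathcal Z$, Proposition \ref{prop-third}(ii) shows that the even kernel of $\LL_0$ is spanned by one function $\phi$, with $\phi_0\neq0$. The linearization of \eqref{eq} in all three variables is
\[
(\dot u,\dot\ell,\dot c)\mapsto\LL_0\dot u-(\dot\ell/\ell)\,\m'w-\dot c\,u .
\]
By \eqref{Lid} we have $2\langle u,\phi\rangle=(1-c)\phi_0\neq0$. So this map is onto the even functions, and the even solutions near the point form an analytic surface. By \eqref{null} we have $\langle\m'w,\phi\rangle=0$, so $\dot c=0$ on the tangent plane. Thus $\mathcal Z$ consists of critical points of the analytic function $c$ on an analytic surface. A real-analytic function takes only finitely many values on a compact set of critical points \cite{Soucek}.
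\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $\mathcal X_\tau$ consist of $1$, the speeds in Lemma \ref{lem-finite}, and their images under $c\mapsto2-c$. By symmetry and Theorem \ref{thm-large}, we need only treat $c\in[-\omega_0,1)\setminus\mathcal X_\tau$.

Let $u^\circ$ be a ground state at $\ell^\circ$. The pair $(u^\circ,\ell^\circ)$ locally minimizes $J-H^\circ\ell$ on the hypersurface $\{(v,\ell):D_uJ(v,\ell)v=0\}$. The derivative of $J-H^\circ\ell$ also vanishes in the transversal direction $(u^\circ,0)$. So the pair is a free critical point, whose Hessian is nonnegative on a hyperplane. In other words, $H=H^\circ<0$ and $\ind\Q=1$. In particular $u^\circ$ is nonconstant, $\ell^\circ>1/4$ by Lemma \ref{lem-second}(i), and $u^\circ$ is regular because $c\notin\mathcal X_\tau$.

Follow the branch through $u^\circ$ towards smaller $\ell$ for as long as $\ind\Q=1$, and let $\ell_*\leq\ell^\circ$ be the infimum of the values reached. On this part of the branch we have $H'\geq0$, so that $H\leq H^\circ<0$. We also have $\ell>1/4$ and $J\leq\bar J$. Any limit point at $\ell_*$ is therefore a nonconstant wave satisfying \eqref{class}. It is regular, so the branch extends analytically past $\ell_*$. By the definition of $\ell_*$ and analyticity, $H'<0$ immediately to the left of $\ell_*$.

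If $\ell_*=\ell^\circ$, then $J-H^\circ\ell$ has positive derivative along the branch to the left of $\ell^\circ$. This contradicts local minimality. Hence $\ell_*<\ell^\circ$, and $H$ has a strict local minimum at $\ell_*$. Lemma \ref{lem-second}(ii) and Proposition \ref{prop-third}(i) show that $u(\ell_*)$ is a fold, and Theorem \ref{thm-bif} completes the proof.
\end{proof}

\appendix

\section{The third eigenvalue in the limiting problem}\label{app-limit}

Here we prove Lemma \ref{lem-limit}. Let $\Lambda=|D/\ell|^{1/2}$, so that the wave solves $\Lambda u=u^2+cu-u_0$. We use the extension of Caffarelli \& Silvestre \cite{CS}. There are a constant $k>0$ and a profile $\mathsf e$, with $\mathsf e(0)=1$ and $\mathsf e(y)\sim Cy^{-1/4}e^{-y}$ at infinity, such that $\Phi=e^{i\xi X}\mathsf e(|\xi|y)$ satisfies
\[
\operatorname{div}(y^{1/2}\nabla\Phi)=0\quad\text{for }y>0,\qquad-ky^{1/2}\Phi_y|_{y=0}=\Lambda e^{i\xi X}.
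\]
We extend Fourier series term by term, and write $W$ for the extension of $u$. The nodal argument in Step 4 is adapted from Frank \& Lenzmann \cite{FL} and Hur \& Johnson \cite{HJ}.

For real functions of finite energy on the half-strip $\Omega=(0,\pi)\times(0,\infty)$, with no boundary conditions, define
\[
E[\Phi]=k\iint_\Omega y^{1/2}|\nabla\Phi|^2-\int_0^\pi(c+2u)\Phi(X,0)^2\dif X,\qquad b_j(\Phi)=k\int_0^\infty y^{1/2}(W_{XX}\Phi)(j,y)\dif y
\]
for $j=0,\pi$. The lowest nonconstant mode of $u$ dominates $W_{XX}$ as $y\to\infty$. So $W_{XX}$ vanishes identically on neither side, and $b_0,b_\pi$ are linearly independent. The function $W_X$ vanishes on both sides, and Green's formula gives $E(W_X,\cdot)=b_\pi-b_0$.

\medskip
\emph{Step 1: $E\geq0$ on $V=\Ker b_0\cap\Ker b_\pi$.} Consider the bordered form $\hat E[\Phi,a]=E[\Phi]+2ab_\pi(\Phi)$. Substituting $a=-\pi\sigma$ and $\Phi=\Psi+\sigma XW_X$, and integrating by parts, we get
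\[
\hat E=E[\Psi]+4\sigma k\iint_\Omega y^{1/2}W_X\Psi_X+\sigma^2k\iint_\Omega y^{1/2}W_X^2 .
\]
Fix the trace $\phi$ of $\Psi$, regarded as an even periodic function, and let $\Psi^\phi$ be its extension. The minimum over $\Psi$ is attained at $\Psi^\phi+\sigma yW_y$. By scaling, the $X$-derivative carries one quarter of the Dirichlet energy of an extension. Hence the minimum equals
\[
E[\Psi^\phi]+\sigma\int_0^\pi\phi\,\Lambda u-\frac{\sigma^2}8\int_0^\pi u\,\Lambda u=\pi\big(\Q[\phi,\sigma]-\phi_0^2\big).
\]
It follows that $\ind\hat E\leq2$.

The $\hat E$-products of $(0,1)$ and $(-W_X,1)$ with $(\Phi,a)$ are $b_\pi(\Phi)$ and $b_0(\Phi)$. These two vectors therefore span a plane on which $\hat E$ vanishes, and which contains no nonzero null vector. Suppose that $\Phi\in V$ and $E[\Phi]<0$. Then the plane lies in the $\hat E$-orthogonal complement of $(\Phi,0)$, and it produces two negative directions there. This gives $\ind\hat E\geq3$, a contradiction.

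We record a consequence. If $\Phi\in V$ and $E[\Phi]=0$, then $E(\Phi,\cdot)$ is a combination of $b_0$ and $b_\pi$. So $\Phi$ solves the elliptic equation and is analytic in $\Omega$. In particular,
\begin{equation}\label{uc}
\Phi\in V,\quad E[\Phi]=0,\quad\Phi=0\text{ on an open set}\qquad\Longrightarrow\qquad\Phi=0 .
\end{equation}

\emph{Step 2: proof of (i).} For a real sequence $(f_n)$, let $F$ be the extension of $\sum_nf_ne^{i(n+\theta)X}$. Then $\pi\LL_\theta[f]=E[\RE F]+E[\IM F]$. The function $F$ is real on $X=0$ and takes values in $e^{i\pi\theta}\R$ on $X=\pi$. So two real conditions on $f$ place both $\RE F$ and $\IM F$ in $V$.

If $\lambda_3(\theta)\leq0$, some $f\neq0$ satisfies these conditions and has $\LL_\theta[f]\leq0$. By Step 1, $F_X$ is then a multiple of $W_{XX}$ on each side. Compare decay rates as $y\to\infty$. Those in $F_X$ are $|n+\theta|\notin\Z$, while those in $W_{XX}$ are integers. For $\theta<1/2$ the rates $|n+\theta|$ are distinct, so $f=0$. For $\theta=1/2$ the two sides give $f_n=f_{-n-1}$ and $f_n=-f_{-n-1}$, so again $f=0$. This is a contradiction.

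\medskip
\emph{Step 3: odd null vectors and monotonicity.} Let $\Phi$ be the extension of a real odd function in $\Ker\LL_0$. Its positive and negative parts lie in $V$, and their energies add up to zero. By Step 1 and \eqref{uc}, $\Phi$ has one sign in $\Omega$. Hence the odd kernel is one-dimensional, and $u'$ has one sign on $(0,\pi)$.

At a zero $X\in(0,\pi)$ of $u'$ we would have $\Lambda u'(X)=(c+2u)u'(X)=0$. But there $\Lambda u'(X)$ is a nonzero multiple of $\int_0^\pi(\mathcal N(X-Y)-\mathcal N(X+Y))u'(Y)\dif Y$, where $\mathcal N=\sum_j|\cdot+2\pi j|^{-3/2}$, and this kernel is positive. So $u$ is strictly monotone on $(0,\pi)$.

\medskip
\emph{Step 4: proof of (ii).} By Step 3 we may assume that $\phi$ is even. The equations for a null vector are
\[
\LL_0\phi=-\frac\sigma2\Lambda u,\qquad\langle\Lambda u,\phi\rangle=\frac\sigma4\langle\Lambda u,u\rangle .
\]
Test the first with $1$ and with $u$, using \eqref{Lid} and $\phi_0=0$. This gives $\langle\phi,u\rangle=0$ and $\langle\phi,u^2\rangle=\frac\sigma2\langle\Lambda u,u\rangle$. Since $\Lambda u=u^2+cu-u_0$, the second equation now forces $\sigma=0$. So $\phi$ is orthogonal to $1$, $u$ and $u^2$.

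Suppose that $\phi\neq0$. As $u$ is strictly monotone, $\phi$ has alternating signs at four points $X_1<X_2<X_3<X_4$ of $(0,\pi)$. Its extension $\Phi$ satisfies $E(\Phi,\cdot)=0$. Let $D_i$ be the component of $\{\Phi\neq0\}$ in $(0,\pi)\times[0,\infty)$ that contains $(X_i,0)$. Then $E$ vanishes on the span of the functions $\Phi\mathbf 1_{D_i}$.

If the four components are distinct, a nontrivial combination of the first three of these functions lies in $V$. This contradicts \eqref{uc}. Otherwise $D_1=D_3$ or $D_2=D_4$, say the former. A path in $D_1$ from $(X_1,0)$ to $(X_3,0)$ separates $D_2$ from both sides. So $\Phi\mathbf 1_{D_2}\in V$, which again contradicts \eqref{uc}.

\medskip
\emph{Step 5: proof of (iii).} Let $\phi\in\Ker\LL_0$ be even. By \eqref{null} and \eqref{Lid},
\[
0=\langle\Lambda u,\phi\rangle=\Big(\frac{c(1-c)}2-u_0\Big)\phi_0 .
\]
For $c\leq0$ the bracket is negative, by \eqref{ident}. So $\phi_0=0$, and $\phi=0$ by (ii). \qed

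\section{The ground state level in the limiting problem}

\begin{lem}\label{lem-level}
If $\tau=0$ and $c\leq0$, there are $\ell_1<\ell_2$ with $I(\ell_1)>I(\ell_2)$.
\end{lem}

\begin{proof}
For $c=0$, the test function $\cos X+\cos2X$ gives $0<I(\ell)\leq C\ell^{-1/2}$, which suffices.

Let $\omega=-c>0$. Use the variable $x=\ell X$, in which the period is $T=2\pi\ell$. Then $12\pi I=S_T^3$, where $S_T$ is the infimum of $\int v(\M+\omega)v\dif x$ subject to $\int v^3\dif x=1$. Let $S_\infty$ be the infimum of $\int_\R v(|D|^{1/2}+\omega)v\dif x$ subject to $\|v\|_{L^3(\R)}=1$. Nonnegative test functions with compact support give $\limsup_{T\to\infty}S_T\leq S_\infty$. So it suffices to show that $S_T>S_\infty$ for some $T$.

The kernel of $(|D|^{1/2}+\omega)^{-1}$ on $\R$ is
\[
G(x)=\frac1\pi\int_0^\infty\frac{\sqrt{t/2}\,e^{-t|x|}}{\omega^2+\sqrt{2t}\,\omega+t}\dif t\leq C\min\big(|x|^{-1/2},|x|^{-3/2}\big).
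\]
It is positive, and convex for $x>0$. Since $\m(0)=1$, the periodic kernel of $(\M+\omega)^{-1}$ is
\[
G_T=\sum_jG(\cdot+jT)-\frac1{T\omega(1+\omega)} .
\]
By $\int v^3\leq\|v_+\|_3^3$ and duality, $1/S_T$ is at most the supremum of $\iint G_T(x-y)f(x)f(y)$ over $f\geq0$ on $(-T/2,T/2)$ with $\|f\|_{3/2}=1$. The kernel $G_T$ is symmetric decreasing on the circle. By the Riesz rearrangement inequality on the circle \cite{BT}, the double integral does not decrease when $f$ is replaced by its symmetric decreasing rearrangement. So we may assume that $f(x)\leq\|f\|_1/(2|x|)$.

The terms with $j\neq0$ then contribute at most $CT^{-3/2}\|f\|_1^2$. This is clear where $|x-y+jT|\geq T/4$. On the remaining set we have $|x|,|y|\geq T/4$, so $f(x)f(y)\leq4\|f\|_1^2/T^2$, while $\iint G(x-y+jT)\leq CT^{1/2}$. For large $T$ we conclude that
\[
\iint G_T(x-y)f(x)f(y)\leq\iint G(x-y)f(x)f(y)-\frac\gamma T\|f\|_1^2 .
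\]
The first term on the right is at most $1/S_\infty$. It is also at most $\|G\|_{7/4}\|f\|_{7/5}^2$, which by interpolation tends to zero with $\|f\|_1$. The supremum is therefore strictly less than $1/S_\infty$.
\end{proof}

\end{document}
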